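\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\io}{\int_\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defs}{\coloneqq}
\newcommand{\Lp}[1]{{L^{#1}(\Omega)}}
\title{The critical growth rate for reaction--diffusion systems with mass control and measurable diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

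\begin{abstract}
\noindent We study the no-flux problem for
\[
  \partial_t u_i=\nabla\cdot(A_i\nabla u_i-b_iu_i)+f_i(x,t,u),\qquad i=1,\dots,m, \tag{$\star$}
\]
in a bounded Lipschitz domain $\Omega\subseteq\R^n$, $n\ge2$. The coefficients are merely measurable and bounded, and the $A_i$ are uniformly elliptic. The reactions preserve nonnegativity, control the total mass and satisfy $f_i\le C(1+|u|^p)$. Global existence is known for $p<1+\frac2n$, while results for $p=1+\frac2n$ have required an entropy inequality.
\\[0.5em]
At this endpoint, the only available estimate is invariant under scaling. We show that it nevertheless prevents any concentration of mass. Our main result is that for $p=1+\frac2n$ and all bounded nonnegative initial data, ($\star$) has a global solution, which is uniformly bounded whenever its mass is. In the plane, this covers all quadratic systems with mass control.
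\\[0.5em]
We complement this by explicit solutions that blow up in finite time for every $p>1+\frac2n$. In particular, the global existence theorem for quadratic systems with constant diffusivities extends to measurable coefficients if $n=2$, but not if $n\ge3$.
\end{abstract}

\section{Introduction}
The subject of this paper is the system
\begin{equation}\label{problem}
  \partial_t u_i=\nabla\cdot\big(A_i(x,t,u)\nabla u_i-b_i(x,t,u)u_i\big)+f_i(x,t,u),\qquad i=1,\dots,m,
\end{equation}
for nonnegative densities $u=(u_1,\dots,u_m)$. It describes reacting chemicals or interacting populations in a medium, such as a porous rock or a patchy habitat, whose properties may jump from place to place. We begin with some background on such systems and then turn briefly to a model from criminology, whose analysis involves a related estimate.

Most reaction terms from applications share two features: an absent species cannot be consumed, and mass is converted rather than created. With $\R^m_+\defs[0,\infty)^m$, $|s|_1\defs s_1+\dots+s_m$ and a constant $\Lambda\ge1$, this reads
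\begin{equation}\label{PM}
  f_i(x,t,s)\ge0\ \text{ if } s_i=0,\qquad\quad \sum_{i=1}^m f_i(x,t,s)\le\Lambda(1+|s|_1)\qquad\text{for all } s\in\R^m_+.
\end{equation}
For ordinary differential equations, (\ref{PM}) implies global existence. In the presence of diffusion it gives an $L^1$ bound, but Pierre and Schmitt \cite{PS1,PS2} have shown that blow-up may occur even for constant diffusivities. A basic question of the field (cf.\ the survey \cite{PierreSurvey}) is therefore for which $p$ blow-up is excluded by the additional assumption
\begin{equation}\label{growth}
  f_i(x,t,s)\le\Lambda(1+|s|_1^p)\qquad\text{for all } s\in\R^m_+.
\end{equation}
For constant scalar diffusivities, reactions of quadratic growth lead to global classical solutions in every dimension. This was shown under entropy conditions in \cite{CGV,Souplet} and under (\ref{PM}) alone in \cite{FMT}. These proofs, like the earlier duality methods (cf.\ \cite{HMP,CDF}), use that the sum of the diffusion terms is the Laplacian of a function comparable to $|u|_1$. This structure is lost if the $A_i$ are only measurable.

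In that case, Fitzgibbon, Morgan, Tang and Yin \cite{FMTY} proved global existence for $p<1+\frac2n$, which in the plane just misses the quadratic case. The endpoint $p=1+\frac2n$ has been reached for systems that dissipate an entropy of $u\ln u$ type, see \cite{GV} for $n\le2$ and \cite{STY}. This excludes models as simple as the cyclic Lotka--Volterra reaction $f_i=u_i(u_{i+1}-u_{i-1})$ of three species. To the best of our knowledge, it has remained open whether (\ref{PM}) suffices at the endpoint, and whether one can go beyond the endpoint as for constant diffusivities. We answer both questions for all $n\ge2$.

A critical planar interaction also occurs in the urban crime model of Short et al.\ \cite{Short}, where a loss term $-uv$ in one equation reappears as a source in $v_t=\Delta v-v+uv$. Heihoff \cite{Heihoff} treats a version of this model with logistic damping (see \cite{Le,LiXiang} for recent developments). He first adds the equations to obtain $L^1$ bounds. He then tests with $v^{r-1}$, regards $u$ as a potential acting on $(v^{r/2})^2$ and absorbs the resulting term into the diffusion by the Gagliardo--Nirenberg inequality at its critical scaling \cite[Lemma 3.2]{Heihoff}. The integrability of the potential needed for this is supplied by the logistic term. We use a similar computation for (\ref{problem}), where no damping is available.

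\paragraph{Main result.}
We fix $m\in\N$ and a bounded Lipschitz domain $\Omega\subseteq\R^n$, $n\ge2$. The functions $A_i$, $b_i$, $f_i$ are defined on $\Omega\times(0,\infty)\times\R^m_+$ with values in $\R^{n\times n}$, $\R^n$ and $\R$. We assume that they are measurable in $(x,t)$ and continuous in $s$, that $f$ is bounded whenever $s$ is confined to a bounded set, and that
\begin{equation}\label{elliptic}
  A_i\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad |A_i\xi|\le\Lambda|\xi|,\qquad |b_i|\le\Lambda\qquad\text{for all }\xi\in\R^n.
\end{equation}
We supplement (\ref{problem}) with
\begin{equation}\label{data}
  (A_i\nabla u_i-b_iu_i)\cdot\nu=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0\in L^\infty(\Omega;\R^m_+),
\end{equation}
and always write $U\defs|u|_1$ and $U_0\defs|u_0|_1$.

\begin{theorem}\label{thm:main}
Assume (\ref{PM}), (\ref{elliptic}) and (\ref{growth}) with $p=1+\frac2n$. Then (\ref{problem}), (\ref{data}) has a global weak solution in the sense of Definition \ref{def:weak}, which in particular is bounded on each finite time interval. Moreover:
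\begin{enumerate}
\item[(i)] For each $E\ge1$ there is $C=C(\Omega,m,\Lambda,E)>0$ such that every weak solution on an interval $[0,T]$ with
\begin{equation}\label{E}
  \|U_0\|_\Lp{\infty}\le E\qquad\text{and}\qquad\io U(\cdot,t)\le E\quad\text{for all }t\in[0,T]
\end{equation}
satisfies $U\le C$ a.e.\ in $\Omega\times(0,T)$. If $\sum_if_i\le0$, global weak solutions are thus bounded in $\Omega\times(0,\infty)$.
\item[(ii)] If the $A_i$ and $b_i$ do not depend on $s$ and $f$ is locally Lipschitz continuous in $s$, uniformly in $(x,t)$, then the solution is unique.
\end{enumerate}
\end{theorem}

Only an upper bound on the $f_i$ is required, and weighted mass control $\sum_ic_if_i\le\Lambda(1+|s|_1)$ with $c_i>0$ reduces to (\ref{PM}) on replacing $u_i$ by $c_iu_i$. We treat neither the case $n=1$ nor the intermediate sum conditions that replace (\ref{growth}) in \cite{FMTY,STY}.

\paragraph{Complications.}
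For $p=1+\frac2n$, the scaling $u\mapsto\lambda^nu(\lambda x,\lambda^2t)$ preserves the leading order part of our assumptions as well as the mass. Testing with positive powers of $u_i$ therefore succeeds only for small mass. An entropy would help by making the mass above a high level small, but without one there is no evident superlinear functional that stays bounded.

A second difficulty is that each species diffuses with its own matrix. The reactions cancel only in the sum $U$, whereas the diffusion terms have a sign only for functionals that are close to a sum of functions of the individual $u_i$.

\paragraph{Blow-up for any faster growth.}
To show that the exponent in Theorem \ref{thm:main} cannot be improved, we also consider the two-component system
\begin{equation}\label{super}
\left\{\begin{aligned}
  \partial_tu_1&=\nabla\cdot(a_1\nabla u_1)+\beta\,G(u)-c_1u_1,\\
  \partial_tu_2&=\nabla\cdot(a_2\nabla u_2)-\beta\,G(u)-c_2u_2,
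\end{aligned}\right.
\qquad G(u)\defs u_1u_2(u_1+u_2)^{p-2},
\end{equation}
with scalar coefficients depending on $(x,t)$.

\begin{prop}\label{prop:blowup}
Let $p>1+\frac2n$. There exist $\Lambda\ge1$ and $a_1,a_2,\beta,c_1,c_2\in C^\infty(\overline\Omega\times[0,1))$ with
\[
  \Lambda^{-1}\le a_i\le\Lambda,\qquad|\beta|\le\Lambda,\qquad0\le c_i\le\Lambda
\]
such that (\ref{super}) has a positive solution $u\in C^\infty(\overline\Omega\times[0,1);\R^2)$ which is spatially constant near $\partial\Omega$ and satisfies $\|u_i(\cdot,t)\|_\Lp{\infty}\ge\Lambda^{-1}(1-t)^{-\frac1{p-1}}$ for all $t\in[0,1)$ and $i=1,2$.
\end{prop}

The reactions in (\ref{super}) are locally Lipschitz continuous and satisfy (\ref{PM}), (\ref{growth}) and even $f_1+f_2\le0$. For $n\ge3$ we may take $p=2$, so that they are of Lotka--Volterra type. The results of \cite{CGV,Souplet,FMT} thus cannot be extended to (\ref{PM}) and (\ref{elliptic}) in these dimensions.

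\paragraph{Approach.}
Testing with $v^{r-1}$ remains meaningful for exponents $r=q\in(0,1)$, which are familiar from Moser's proof of the Harnack inequality \cite{Moser}. As $q\searrow0$, the diffusion contributes a multiple of $q^{-2}\io|\nabla v^{q/2}|^2$, while the constant in the relevant Gagliardo--Nirenberg inequality grows only like $q^{-1}$ (Lemma \ref{lem:GN}). For small $q$, the mass bound can therefore take the place of the logistic term, however large the mass is.

To exploit this, we construct in Section \ref{sec:tools} convex functions $\Phi_L$ that equal $|u|_1$ minus a concave correction of order $L^{1-q}|u|_1^q$ and are compatible with all matrices satisfying (\ref{elliptic}). Their integrals $M_L$ measure the mass located above the level $L$. In Section \ref{sec:apriori} we show that, for $L_0\ll L$, mass can hardly rise above $L$ as long as only a little of it lies between $L_0$ and $L$, no matter how much is already concentrated further up. In other words, the last portion of a concentrating mass is too small to follow the rest. Comparing the suprema of the $M_L$ over time turns this into a bound for $U$ in $L^{1+\gamma}(\Omega)$ with some $\gamma>0$. The potential is then subcritical, and the same testing procedure with large exponents gives boundedness in Section \ref{sec:bounded}.

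\section{Weak solution concept and approximate solutions}
As the coefficients are only measurable, we work with the usual energy solutions. From now on, $A_i$, $b_i$ and $f_i$ are evaluated at $(x,t,u(x,t))$ unless stated otherwise. For $T>0$ we let
\[
  \mathcal W_T\defs\big\{v\in L^2((0,T);W^{1,2}(\Omega))\ \big|\ v_t\in L^2((0,T);(W^{1,2}(\Omega))^\star)\big\}\hookrightarrow C^0([0,T];L^2(\Omega)).
\]

\begin{definition}\label{def:weak}
We call $u\in(\mathcal W_T)^m\cap L^\infty(\Omega\times(0,T);\R^m_+)$ a weak solution of (\ref{problem}), (\ref{data}) on $[0,T]$ if $u(\cdot,0)=u_0$ and
\[
  \langle\partial_tu_i,\varphi\rangle=-\io(A_i\nabla u_i-b_iu_i)\cdot\nabla\varphi+\io f_i\varphi
\]
for all $\varphi\in W^{1,2}(\Omega)$, all $i$ and a.e.\ $t\in(0,T)$. A global weak solution is a function that has this property for every $T>0$.
\end{definition}

If $u$ is a weak solution and $\Phi\in C^2(\R^m_+)$, a standard mollification in time shows that $t\mapsto\io\Phi(u)$ is absolutely continuous with
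\begin{equation}\label{chain}
  \ddt\io\Phi(u)=-\sum_{i,j}\io\partial_i\partial_j\Phi(u)\,\nabla u_j\cdot(A_i\nabla u_i-b_iu_i)+\sum_i\io\partial_i\Phi(u)f_i.
\end{equation}

We obtain solutions from a truncated problem. For $\eps\in(0,1)$, let $\pi_\eps$ be the componentwise projection of $\R^m$ onto $[0,\frac1\eps]^m$, let $\chi_\eps(y)\defs\max\{0,\min\{y,\frac2\eps-y\}\}$ and consider
\begin{equation}\label{approx}
  \partial_tu_i=\nabla\cdot\big(A_i(x,t,\pi_\eps u)\nabla u_i-b_i(x,t,\pi_\eps u)\chi_\eps(u_i)\big)+f_i(x,t,\pi_\eps u)
\end{equation}
with vanishing flux on $\partial\Omega$ and initial data $u_0$. Since $0\le\chi_\eps(y)\le y$ for $y\ge0$, this is again a system of the form (\ref{problem}) for nonnegative $u$, and it satisfies (\ref{PM})--(\ref{elliptic}) with the same $\Lambda$.

\begin{lemma}\label{lem:approx}
For each $\eps\in(0,1)$ and $T>0$, the problem (\ref{approx}) has a weak solution $u_\eps$ on $[0,T]$.
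\end{lemma}
\begin{proof}
Given $v\in X\defs L^2(\Omega\times(0,T);\R^m)$, replace $\pi_\eps u$ and $\chi_\eps(u_i)$ in (\ref{approx}) by $\pi_\eps v$ and $\chi_\eps(v_i)$. The resulting linear problem has bounded coefficients and sources. By Lions' theorem it has a unique solution $\mathcal Tv\in(\mathcal W_T)^m$, whose norm is bounded independently of $v$. The Aubin--Lions lemma shows that $\mathcal T(X)$ is relatively compact in $X$.

If $v^k\to v$ in $X$, every subsequence has a further subsequence along which the coefficients converge boundedly a.e.\ and $\mathcal Tv^k$ converges weakly in $(\mathcal W_T)^m$. The limit solves the linear problem for $v$, so $\mathcal T$ is continuous. Schauder's theorem now provides a fixed point $u$.

Where $u_i<0$, we have $\chi_\eps(u_i)=0$ and $f_i(\cdot,\cdot,\pi_\eps u)\ge0$. Testing with $\min\{u_i,0\}$ hence gives $u_i\ge0$. Finally, let $F$ be a bound for $|f_i(\cdot,\cdot,\pi_\eps u)|$ and $K\defs\max\{\frac2\eps,\|U_0\|_\Lp{\infty}\}$. As $\chi_\eps$ vanishes on $[K,\infty)$, testing with $(u_i-K-Ft)_+$ gives $u_i\le K+Ft$.
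\end{proof}

\section{An interpolation inequality and a family of convex functions}\label{sec:tools}
This section provides two tools that do not involve the solution. The first is a Gagliardo--Nirenberg inequality with explicit dependence on the exponent. What matters later is that its constant is $o(r^2)$ as $r\to\infty$. For $n=2$ this is a variant of Trudinger's estimate \cite{Trudinger} (cf.\ also \cite{KW}), and we include a short proof.

\begin{lemma}\label{lem:GN}
There is $C_G=C_G(\Omega)>0$ such that
\begin{equation}\label{GN}
  \io\psi^{2+\frac{2r}n}\le C_G\,r\Big(\io\psi^r\Big)^{\frac2n}\io|\nabla\psi|^2
\end{equation}
for all $r\in\{1\}\cup[2,\infty)$ and all nonnegative $\psi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ with $|\{\psi>0\}|\le\frac12|\Omega|$. For such $\psi$ we also have
\begin{equation}\label{FK}
  \io\psi^2\le2C_G\,|\{\psi>0\}|^{\frac2n}\io|\nabla\psi|^2.
\end{equation}
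\end{lemma}
\begin{proof}
Because $\psi$ vanishes on half of $\Omega$, the Poincar\'e inequality gives $\|\psi\|_{W^{1,2}(\Omega)}\le K_1\|\nabla\psi\|_\Lp{2}$. For $n\ge3$, (\ref{GN}) then follows from the H\"older and Sobolev inequalities. For $n=2$ and $r=1$ it is the usual Gagliardo--Nirenberg inequality.

Let now $n=2$ and $r\ge2$. All constants below are independent of $r$. Stein's extension operator \cite[Chapter VI]{Stein} is bounded on $W^{1,2}$, $L^1$ and $L^\infty$, and hence on $L^r$ uniformly in $r$. It yields an extension $\tilde\psi$ with $\|\tilde\psi\|_{L^r(\R^2)}\le K_2\|\psi\|_\Lp{r}$ and $\|\nabla\tilde\psi\|_{L^2(\R^2)}\le K_2\|\nabla\psi\|_\Lp{2}$. Fix a Schwartz function $\omega$ whose Fourier transform takes values in $[0,1]$ and equals $1$ on the unit disk, and put $\omega_N\defs N^2\omega(N\,\cdot)$ for $N>0$. Young's convolution inequality shows that
\[
  \|\omega_N*\tilde\psi\|_{L^{2r}(\R^2)}\le K_3N^{\frac1r}\|\tilde\psi\|_{L^r(\R^2)}.
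\]
With $a\defs\frac{2r}{r-1}>2$, the Hausdorff--Young and H\"older inequalities give
\[
  \|\tilde\psi-\omega_N*\tilde\psi\|_{L^{2r}(\R^2)}
  \le\Big(\int_{|\xi|>N}|\xi|^{-a}\dd\xi\Big)^{\frac1a}\|\nabla\tilde\psi\|_{L^2(\R^2)}
  \le\sqrt{\pi r}\,N^{-\frac1r}\|\nabla\tilde\psi\|_{L^2(\R^2)},
\]
because the integral equals $\pi(r-1)N^{2-a}$. Adding these bounds and optimizing in $N$, we find that $\|\psi\|_\Lp{2r}^2\le K_4\sqrt r\,\|\psi\|_\Lp{r}\|\nabla\psi\|_\Lp{2}$. Therefore
\[
  \io\psi^{r+2}\le\|\psi\|_\Lp{r}^{r-2}\|\psi\|_\Lp{2r}^4\le K_4^2\,r\io\psi^r\io|\nabla\psi|^2,
\]
which is (\ref{GN}). Lastly, (\ref{FK}) follows from (\ref{GN}) with $r=2$ and the H\"older inequality $(\io\psi^2)^{1+\frac2n}\le|\{\psi>0\}|^{\frac2n}\io\psi^{2+\frac4n}$.
\end{proof}

The second tool deals with the different diffusion matrices. We need a concave function that behaves like $|s|_1^q$ up to its second derivatives but is nearly separable, with constants that do not degenerate as $q\searrow0$. Convex polynomials adapted to unequal diffusion matrices are used in \cite{FMTY}, and the device of adding a small multiple of the other species to each component goes back to Pierre \cite{Pierre03}.

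\begin{lemma}\label{lem:Phi}
There are $\kappa\in(0,1)$ and $C_\Phi\ge1$, depending only on $m$ and $\Lambda$, with the following property. For each $q\in(0,\kappa]$ there exists $\Phi\in C^2(\R^m_+)$ with $\Phi(0)=0$ and $\nabla\Phi(0)=0$ such that
\begin{equation}\label{Phi1}
  0\le\partial_i\Phi(s)\le1,\qquad1-\partial_i\Phi(s)\le C_\Phi(1+|s|_1)^{q-1},\qquad|\partial_i\partial_j\Phi(s)|\le C_\Phi(1+|s|_1)^{q-2}
\end{equation}
and
\begin{equation}\label{Phi2}
  \sum_{i,j}\partial_i\partial_j\Phi(s)\,\xi_j\cdot A_i\xi_i\ge C_\Phi^{-1}(1+|s|_1)^{q-2}\sum_i|\xi_i|^2
\end{equation}
for all $s\in\R^m_+$, all $\xi_1,\dots,\xi_m\in\R^n$ and all matrices $A_1,\dots,A_m$ as in (\ref{elliptic}).
\end{lemma}
\begin{proof}
Let $\kappa\defs\frac1{32\Lambda^2}$ and $\delta\defs\frac1{6\Lambda^2}$, and define $\eta\in(0,1)$ by $4m^2\eta^\kappa=\delta^2$. For $z\in(0,\infty)^m$ we set
\[
  d_k\defs z_k+\eta|z|_1,\qquad P\defs\sum_kd_k^\kappa,\qquad H(z)\defs\frac1qP^{\frac q\kappa}.
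\]
With $\ell_{ki}\defs\partial_id_k\in\{\eta,1+\eta\}$ and $g_i\defs\sum_kd_k^{\kappa-1}\ell_{ki}$, differentiation gives
\begin{equation}\label{HH}
  \partial_iH=P^{\frac q\kappa-1}g_i,\qquad
  -\partial_i\partial_jH=P^{\frac q\kappa-1}\Big((1-\kappa)\sum_kd_k^{\kappa-2}\ell_{ki}\ell_{kj}+\frac{\kappa-q}Pg_ig_j\Big).
\end{equation}
We have $\eta|z|_1\le d_k\le2|z|_1$ and $|z|_1^\kappa\le P\le2m|z|_1^\kappa$, and thus $\frac1{2m}|z|_1^{q-\kappa}\le P^{\frac q\kappa-1}\le|z|_1^{q-\kappa}$. Hence there is $K_1=K_1(m,\Lambda)\ge1$ with
\begin{equation}\label{Hbounds}
  K_1^{-1}|z|_1^{q-1}\le\partial_iH\le K_1|z|_1^{q-1},\qquad0\le-\partial_i\partial_jH\le K_1|z|_1^{q-2}.
\end{equation}

Next, we equip $(\R^n)^m$ with the scalar product $(X,Y)\defs\sum_kd_k^{\kappa-2}X_k\cdot Y_k$ and the associated norm $\|\cdot\|$. Since $d_k\le2|z|_1$,
\begin{equation}\label{norm}
  \|\xi\|^2\ge\frac14|z|_1^{\kappa-2}\sum_i|\xi_i|^2.
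\end{equation}
Write $A\xi\defs(A_k\xi_k)_k$ and let $X_k\defs\xi_k+\eta\sum_j\xi_j$ and $Y_k\defs A_k\xi_k+\eta\sum_jA_j\xi_j$. From $d_k\ge\eta|z|_1$ and (\ref{norm}) we obtain
\[
  \|X-\xi\|^2\le m^2\eta^\kappa|z|_1^{\kappa-2}\sum_i|\xi_i|^2\le\delta^2\|\xi\|^2,
\]
and likewise $\|Y-A\xi\|\le\Lambda\delta\|\xi\|$. It follows that
\[
  (X,Y)\ge(\Lambda^{-1}-3\Lambda\delta)\|\xi\|^2=\frac1{2\Lambda}\|\xi\|^2\qquad\text{and}\qquad\|X\|\,\|Y\|\le4\Lambda\|\xi\|^2.
\]
By the Cauchy--Schwarz inequality, $|\sum_jg_j\xi_j|=|\sum_kd_k^{\kappa-1}X_k|\le P^{\frac12}\|X\|$ and $|\sum_ig_iA_i\xi_i|\le P^{\frac12}\|Y\|$. Thus (\ref{HH}) implies
\begin{align*}
  -\sum_{i,j}\partial_i\partial_jH\,\xi_j\cdot A_i\xi_i
  &\ge P^{\frac q\kappa-1}\Big(\frac12(X,Y)-\kappa\|X\|\,\|Y\|\Big)\\
  &\ge P^{\frac q\kappa-1}\frac{\|\xi\|^2}{8\Lambda}\ge\frac{|z|_1^{q-2}}{64m\Lambda}\sum_i|\xi_i|^2.
\end{align*}

Finally, let $\one\defs(1,\dots,1)$. By symmetry, $h_0\defs\partial_iH(\one)$ does not depend on $i$, and $h_0\in[(mK_1)^{-1},K_1]$ by (\ref{Hbounds}). We define
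\[
  \Phi(s)\defs|s|_1-\frac{H(\one+s)-H(\one)}{h_0}.
\]
Then $\Phi(0)=0$ and $\nabla\Phi(0)=0$. All second derivatives of $H$ are nonpositive, so $0<\partial_iH(\one+s)\le h_0$, which means that $0\le\partial_i\Phi\le1$. The remaining claims follow from the estimates above because $1+|s|_1\le|\one+s|_1\le m(1+|s|_1)$.
\end{proof}

We note that (\ref{Phi1}) also entails
\begin{equation}\label{Phi3}
  \partial_i\Phi(s)\le C_\Phi|s|_1\qquad\text{and}\qquad0\le\Phi(s)\le\min\{|s|_1,\,C_\Phi|s|_1^2\}.
\end{equation}
The rescaled functions
\[
  \Phi_L(s)\defs L\,\Phi(s/L),\qquad L>0,
\]
will serve as smooth substitutes for $(|s|_1-L)_+$. The next lemma describes how they depend on $L$.

\begin{lemma}\label{lem:levels}
Let $s\in\R^m_+$. Then $L\mapsto\Phi_L(s)$ is nonincreasing, and for $0<L_0\le L$ we have
\begin{align}
  \big(\min\{|s|_1,L\}-L_0\big)_+&\le8mC_\Phi\big(\Phi_{L_0}(s)-\Phi_L(s)\big),\label{window}\\
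  \Phi_L(s)-\Phi_{2L}(s)&\le\frac{C_\Phi}q\,L\min\big\{(|s|_1/L)^2,\,(|s|_1/L)^q\big\}.\label{gap}
\end{align}
\end{lemma}
\begin{proof}
We have $\partial_L\Phi_L(s)=-\Psi(s/L)$, where
\[
  \Psi(s)\defs s\cdot\nabla\Phi(s)-\Phi(s)=\int_0^1\theta\,s\cdot D^2\Phi(\theta s)s\dd\theta.
\]
Using (\ref{Phi1}) as well as (\ref{Phi2}) with identity matrices, we see that
\[
  \frac1{mC_\Phi}\int_0^{|s|_1}\frac{\sigma}{(1+\sigma)^2}\dd\sigma\le\Psi(s)\le C_\Phi\int_0^{|s|_1}\sigma(1+\sigma)^{q-2}\dd\sigma.
\]
Hence $0\le\Psi(s)\le\frac{C_\Phi}q\min\{|s|_1^2,|s|_1^q\}$ for all $s$, and $\Psi(s)\ge\frac1{8mC_\Phi}$ if $|s|_1\ge1$. It remains to integrate $\ell\mapsto\Psi(s/\ell)$ over $(L_0,L)$ and $(L,2L)$, respectively.
\end{proof}

\section{A priori estimates}\label{sec:apriori}
Throughout Sections \ref{sec:apriori}--\ref{sec:proof} we assume (\ref{PM})--(\ref{elliptic}) with $p=1+\frac2n$. The baseline estimate comes from adding the equations.

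\begin{lemma}\label{lem:mass}
Every weak solution satisfies $\io U(\cdot,t)\le e^{\Lambda t}(|\Omega|+\io U_0)$. If $\sum_if_i\le0$, then $\io U(\cdot,t)\le\io U_0$.
\end{lemma}
\begin{proof}
Testing each equation with $1$ gives $\ddt\io U=\io\sum_if_i\le\Lambda(|\Omega|+\io U)$, and both claims follow.
\end{proof}

For the rest of this section and the next, we fix $E\ge1$, $T>0$ and a weak solution $u$ on $[0,T]$ that satisfies (\ref{E}). All constants may depend on $\Omega$, $m$, $\Lambda$ and $E$, but not on $T$ or $u$. We let $L_\star\defs\max\{1,2E/|\Omega|\}$, so that
\begin{equation}\label{half}
  |\{U(\cdot,t)>\ell\}|\le\frac E\ell\le\frac{|\Omega|}2\qquad\text{for all }\ell\ge L_\star\text{ and }t\in[0,T].
\end{equation}
Given $q\in(0,\kappa]$ and the corresponding function $\Phi$, we further define
\[
  M_L(t)\defs\io\Phi_L(u(\cdot,t))\qquad\text{and}\qquad D_L(t)\defs\frac1L\io\Big(1+\frac UL\Big)^{q-2}|\nabla U|^2.
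\]
The following lemma is the heart of the paper. Its hypothesis restricts only the mass between the levels $L_0$ and $L$, and the right-hand side of its conclusion does not depend on $L$.

\begin{lemma}\label{lem:key}
There exist $q\in(0,\kappa]$, $\delta_0>0$ and $C\ge1$ such that for all $L_0\ge L_\star$ and $L\ge2L_0$,
\[
  M_L'(t)+\frac1CD_L(t)\le CL_0^{\frac2n}\qquad\text{for a.e.\ }t\in(0,T)\text{ with }M_{L_0}(t)-M_L(t)\le\delta_0.
\]
\end{lemma}
\begin{proof}
We abbreviate $w\defs1+\frac UL$ and apply (\ref{chain}) to $\Phi_L$. We first consider the flux terms and use (\ref{Phi1}), (\ref{Phi2}), Young's inequality and $|\nabla U|^2\le m\sum_i|\nabla u_i|^2$. This yields $K_0,K_1>0$, independent of $q$, such that their contribution is at most
\[
  -4K_1D_L+\frac{K_0}L\io w^{q-2}U^2\le-4K_1D_L+K_0E.
\]
For the reaction terms, let $\Phi_i\defs(\partial_i\Phi)(u/L)$ and $\theta\defs\min_i\Phi_i\in[0,1]$. By (\ref{Phi1}) and (\ref{Phi3}),
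\[
  0\le\Phi_i-\theta\le\min\{\Phi_i,1-\theta\}\le\min\Big\{1,\,C_\Phi\frac UL,\,C_\Phi w^{q-1}\Big\}.
\]
Mass control and the growth condition therefore imply
\[
  \sum_i\Phi_if_i=\theta\sum_if_i+\sum_i(\Phi_i-\theta)f_i\le\Lambda(1+m+U)+m\Lambda C_\Phi\,U^p\min\Big\{1,\frac UL,w^{q-1}\Big\}.
\]
So there is $K_2>0$, again independent of $q$, such that
\begin{equation}\label{key1}
  M_L'+4K_1D_L\le K_2E+K_2\io U^p\min\Big\{1,\frac UL,w^{q-1}\Big\}\qquad\text{a.e.\ in }(0,T).
\end{equation}
We now fix
\[
  q\defs\min\Big\{\kappa,\frac{K_1}{8K_2C_GE^{2/n}}\Big\},\qquad r\defs\frac2q\ge2,
\]
and then $R>1$ so large that $(1-R^{-q/2})^r\ge\frac12$. We split the last integral in (\ref{key1}) into three parts.

\emph{High levels.} Let $\varphi\defs((U/L)^{q/2}-1)_+$. Then $\varphi^r\le U/L$ everywhere, and $U/L\le2\varphi^r$ on $\{U>RL\}$ by our choice of $R$. On this set we thus have
\[
  U^pw^{q-1}\le L^p(U/L)^{\frac2n+q}\le4L^p\varphi^{2+\frac{2r}n}.
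\]
Moreover, $w\le2U/L$ on $\{\varphi>0\}$, which gives $\io|\nabla\varphi|^2\le\frac{q^2}LD_L$. In view of (\ref{half}) we may apply (\ref{GN}) and obtain
\begin{equation}\label{high}
  \int_{\{U>RL\}}U^pw^{q-1}\le4L^p\,C_G\,\frac2q\Big(\frac EL\Big)^{\frac2n}\frac{q^2}LD_L=8C_GE^{\frac2n}q\,D_L\le\frac{K_1}{K_2}D_L.
\end{equation}

\emph{Intermediate levels.} Let $\psi\defs(\min\{U,RL\}-L_0)_+$. Since $L\ge2L_0$, we have $\psi\le2R(\min\{U,L\}-L_0)_+$. At all times with $M_{L_0}-M_L\le\delta_0$, (\ref{window}) therefore shows that
\[
  \io\psi\le16mRC_\Phi\delta_0.
\]
Furthermore, $\io|\nabla\psi|^2\le(1+R)^2LD_L$, and $U\le2\psi$ on $\{2L_0<U\le RL\}$. Using (\ref{GN}) with exponent $1$ in place of $r$, we infer that
\begin{equation}\label{middle}
  \int_{\{2L_0<U\le RL\}}\frac{U^{p+1}}L\le\frac8L\io\psi^{2+\frac2n}\le8C_G(1+R)^2(16mRC_\Phi\delta_0)^{\frac2n}D_L\le\frac{K_1}{K_2}D_L,
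\end{equation}
where the last step determines our choice of $\delta_0$.

\emph{Low levels.} Here we simply estimate $\int_{\{U\le2L_0\}}U^p\le(2L_0)^{\frac2n}E\le2EL_0^{\frac2n}$.

Inserting this, (\ref{high}) and (\ref{middle}) into (\ref{key1}), we arrive at $M_L'+2K_1D_L\le3K_2EL_0^{2/n}$.
\end{proof}

We keep these values of $q$ and $\delta_0$ from now on. To make use of the dissipation, we show that it controls the difference between the masses above two neighboring levels.

\begin{lemma}\label{lem:diss}
There is $C>0$ such that for $L_\star\le\ell\le L$,
\[
  M_L(t)-M_{2L}(t)\le C\Big(\frac\ell L+\ell^{-\frac2n}D_L(t)\Big)\qquad\text{for a.e.\ }t\in(0,T).
\]
\end{lemma}
\begin{proof}
Let $y\defs U/L$, $\sigma\defs\ell/L$ and $\varphi\defs((1+y)^{q/2}-(1+\sigma)^{q/2})_+$. Where $y>2\sigma$, concavity gives $\varphi\ge\frac q4y(1+y)^{\frac q2-1}$ and hence $\varphi^2\ge\frac{q^2}{64}\min\{y^2,y^q\}$. Where $y\le2\sigma$, we have $Ly^2\le2\sigma U$. So (\ref{gap}) implies
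\[
  M_L-M_{2L}\le\frac{C_\Phi}q\Big(2\sigma E+\frac{64L}{q^2}\io\varphi^2\Big).
\]
Because $\{\varphi>0\}=\{U>\ell\}$ and $\io|\nabla\varphi|^2\le\frac{q^2}{4L}D_L$, the claim follows from (\ref{FK}) and (\ref{half}).
\end{proof}

We can now evaluate the last two lemmas at a time at which $M_L$ is maximal. This shows that the suprema of the $M_L$ decay like a power of $L$, and it takes us beyond the critical space $L^1(\Omega)$.

\begin{lemma}\label{lem:gain}
There are $\gamma>0$ and $C>0$ such that $\io U^{1+\gamma}(\cdot,t)\le C$ for all $t\in[0,T]$.
\end{lemma}
\begin{proof}
Let $S(L)\defs\max_{t\in[0,T]}M_L(t)$. By Lemma \ref{lem:levels} and (\ref{Phi3}), $S$ is nonincreasing with $0\le S\le E$. As $u$ is bounded, (\ref{Phi3}) also shows that $S(L)\to0$ as $L\to\infty$.

We first claim that there is $K_1>0$ such that for all $L_0\ge L_\star$ and $L\ge2L_0$,
\begin{equation}\label{claim}
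  S(L)>S(L_0)-\delta_0\qquad\Longrightarrow\qquad S(L)-S(2L)\le K_1\Big(\frac{L_0}L\Big)^{\frac1n}.
\end{equation}
Pick $t_\star\in[0,T]$ with $M_L(t_\star)=S(L)$. If $t_\star=0$, then $S(L)\le C_\Phi E^2/L$ by (\ref{Phi3}) and (\ref{E}), and the conclusion of (\ref{claim}) holds because $L_0\ge1$. Suppose that $t_\star>0$. For all small $h>0$, the continuity of $M_L$ ensures that
\[
  M_{L_0}(t)-M_L(t)\le S(L_0)-M_L(t)<\delta_0\qquad\text{for all }t\in(t_\star-h,t_\star).
\]
We may thus integrate the inequality from Lemma \ref{lem:key} over this interval. Since $M_L(t_\star)\ge M_L(t_\star-h)$, this gives $K_2>0$ with
\[
  \frac1h\int_{t_\star-h}^{t_\star}D_L\le K_2L_0^{\frac2n}.
\]
We average the inequality from Lemma \ref{lem:diss} with $\ell\defs\sqrt{L_0L}$ over the same interval and let $h\searrow0$. This results in
\[
  S(L)-S(2L)\le M_L(t_\star)-M_{2L}(t_\star)\le K_3\Big(\frac{L_0}L\Big)^{\frac12}+K_3\Big(\frac{L_0}L\Big)^{\frac1n}
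\]
with some $K_3>0$, which proves (\ref{claim}) because $n\ge2$.

Now let $B\ge2$ and $L_0\ge L_\star$. We sum (\ref{claim}) over $L=2^jBL_0$, $j=0,1,\dots$, stopping just before the first $j$ with $S(2^jBL_0)\le S(L_0)-\delta_0$. If there is no such $j$, we sum over all $j$ and use that $S(L)\to0$. In both cases,
\[
  S(BL_0)\le\big(S(L_0)-\delta_0\big)_++K_4B^{-\frac1n},\qquad K_4\defs\frac{K_1}{1-2^{-1/n}}.
\]
By induction, $S(B^jL_\star)\le(E-j\delta_0)_++jK_4B^{-1/n}$ for all $j\in\N$. With $k\defs\lceil E/\delta_0\rceil$ we conclude that
\[
  S(B^kL_\star)\le kK_4B^{-\frac1n}\qquad\text{for all }B\ge2.
\]
Together with $S\le E$, this yields $K_5>0$ such that $S(L)\le K_5L^{-2\gamma}$ for all $L\ge1$, where $\gamma\defs\frac1{2nk}$. Sending the upper level in (\ref{window}) to infinity shows that $\io(U-L)_+\le8mC_\Phi S(L)$. Hence
\[
  \io U^{1+\gamma}=\gamma(1+\gamma)\int_0^\infty L^{\gamma-1}\io(U-L)_+\dd L\le(1+\gamma)(E+8mC_\Phi K_5)
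\]
at all times, as desired.
\end{proof}

\section{An $L^\infty$ bound}\label{sec:bounded}
After Lemma \ref{lem:gain}, the potential $(1+U)^{2/n}$ is bounded in $L^\rho(\Omega)$ for some $\rho>\frac n2$. We can therefore test with large powers as in \cite[Lemma 3.2]{Heihoff}. Because the integrability is now subcritical, the constants grow slowly enough for the iteration of Moser and Alikakos \cite{Alikakos}.

\begin{lemma}\label{lem:bounded}
There is $C>0$ such that $U\le C$ a.e.\ in $\Omega\times(0,T)$.
\end{lemma}
\begin{proof}
Let $v_i\defs1+u_i$, $V\defs(1+U)^{2/n}\ge1$ and $\rho\defs\frac n2(1+\gamma)$. Then $f_i\le\Lambda V\sum_jv_j$, and $\|V(\cdot,t)\|_\Lp{\rho}$ is bounded by Lemma \ref{lem:gain}. For $r\ge1$ we put $y_r\defs\sum_i\io v_i^r$ and $\varphi_i\defs v_i^{r/2}$. If $r\ge2$, then (\ref{chain}), Young's inequality and the estimate $\sum_{i,j}v_i^{r-1}v_j\le m\sum_iv_i^r$ give
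\[
  y_r'+y_r+\frac1\Lambda\sum_i\io|\nabla\varphi_i|^2\le K_1r^2\sum_i\io V\varphi_i^2\le K_2r^2\sum_i\|\varphi_i\|_\Lp{2\rho'}^2
\]
with $\rho'\defs\frac\rho{\rho-1}$ and constants independent of $r$. Since $\rho>\frac n2$, the exponent $2\rho'$ is finite and below the Sobolev exponent. The Gagliardo--Nirenberg inequality thus provides $\theta\in(0,1)$ and $K_3>0$ with
\[
  \|\varphi_i\|_\Lp{2\rho'}^2\le K_3\|\nabla\varphi_i\|_\Lp{2}^{2\theta}\|\varphi_i\|_\Lp{1}^{2(1-\theta)}+K_3\|\varphi_i\|_\Lp{1}^2.
\]
Another application of Young's inequality leads to $y_r'+y_r\le K_4r^\lambda y_{r/2}^2$ with $\lambda\defs\frac2{1-\theta}$ and some $K_4\ge1$. For $N_j\defs\sup_{[0,T]}y_{2^j}^{1/2^j}$ and $K_5\defs\max\{1,m|\Omega|\}(1+E)$, it follows that
\[
  N_j\le\max\big\{K_5,\,(K_42^{j\lambda})^{1/2^j}N_{j-1}\big\}\qquad\text{for all }j\ge1.
\]
We have $N_0\le m|\Omega|+E$, and the product $\prod_{j\ge1}(K_42^{j\lambda})^{1/2^j}$ converges. So $(N_j)_{j\in\N}$ is bounded by a constant of the admissible kind, and letting $j\to\infty$ gives the claim.
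\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Since our estimates depend on the system only through $m$ and $\Lambda$, they apply to the truncated problems, and no limit process is needed.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is a consequence of Lemma \ref{lem:bounded} and Lemma \ref{lem:mass}.

To prove existence, fix $T>0$ and let $u_\eps$ be as in Lemma \ref{lem:approx}. By Lemma \ref{lem:mass}, all $u_\eps$ satisfy (\ref{E}) with the same $E$. Part (i), applied to (\ref{approx}), therefore gives $C>0$ with $|u_\eps|_1\le C$ for all $\eps\in(0,1)$. For $\eps<\frac1C$ the truncations have no effect, so $u_\eps$ is a weak solution of (\ref{problem}), (\ref{data}) on $[0,T]$. Its value at time $T$ again belongs to $L^\infty(\Omega;\R^m_+)$. Repeating the construction on $[T,2T]$, $[2T,3T]$ and so on yields a global weak solution.

In the situation of (ii), let $u$ and $\tilde u$ be weak solutions on $[0,T]$. Both are bounded, and $f$ is Lipschitz continuous on a set containing their ranges. Testing the difference of the equations with $u_i-\tilde u_i$ and absorbing the drift term by Young's inequality, we obtain $\ddt\io|u-\tilde u|^2\le K\io|u-\tilde u|^2$ with some $K>0$. Hence $u=\tilde u$.
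\end{proof}

\section{Finite-time blow-up in the supercritical system (\ref{super})}
It remains to prove Proposition \ref{prop:blowup}. Following the strategy of Pierre and Schmitt \cite{PS1}, we first prescribe a self-similar singular solution and then read off the equations. In our setting, the idea is to split a concentrating density into two parts with opposite slopes near the center. A suitable choice of diffusivities then directs the total diffusive flux inward there.

Let $p>1+\frac2n$, so that $\alpha\defs\frac1{p-1}\in(0,\frac n2)$. For $x\in\R^n$ and $t<1$ we write
\[
  \sigma\defs1-t+|x|^2\qquad\text{and}\qquad\theta\defs\frac{1-t}\sigma\in(0,1].
\]
For $\lambda>0$ and $h\in C^\infty([0,1])$, direct computation gives
\begin{equation}\label{rules}
\begin{aligned}
  \partial_t\big(\sigma^{-\lambda}h(\theta)\big)&=\sigma^{-\lambda-1}\big(\lambda h-(1-\theta)h'\big),\\
  \nabla\big(\sigma^{-\lambda}h(\theta)\big)&=-2x\,\sigma^{-\lambda-1}(\lambda h+\theta h'),\\
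  \nabla\cdot\big(x\,\sigma^{-\lambda}h(\theta)\big)&=\sigma^{-\lambda}\big(nh-2(1-\theta)(\lambda h+\theta h')\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:profile}
There are positive functions $h_1,h_2,a_1,a_2\in C^\infty([0,1])$ such that $w_i\defs\sigma^{-\alpha}h_i(\theta)$ satisfy
\[
  \partial_t(w_1+w_2)=\nabla\cdot\big(a_1(\theta)\nabla w_1+a_2(\theta)\nabla w_2\big)\qquad\text{in }\R^n\times[0,1).
\]
\end{lemma}
\begin{proof}
Let $\eps\defs\frac12\alpha(n-2\alpha)>0$, $B\defs\alpha+\eps$ and $\mu\defs\sigma^{-\alpha}(1+B\theta)$. By (\ref{rules}),
\[
  \mu_t=\sigma^{-\alpha-1}\big(-\eps+(\alpha+1)B\theta\big)\qquad\text{and}\qquad\nabla\cdot(x\mu)=\sigma^{-\alpha}W(\theta),
\]
where
\[
  W(\theta)\defs(n-2\alpha)+(n-2\alpha)\eps\,\theta+2(\alpha+1)B\,\theta^2.
\]
All coefficients of $W$ are positive. We set $k\defs2\alpha(\alpha+1)B/\eps$ and
\[
  h_1\defs\delta e^{-k\theta},\qquad h_2\defs W-h_1,\qquad g_i\defs\alpha h_i+\theta h_i',
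\]
with $\delta>0$ so small that $h_2$ and $g_2$ are positive on $[0,1]$. Note that $g_1=(\alpha-k\theta)h_1$. With
\[
  a_1\defs\frac\eps{4\alpha h_1}\qquad\text{and}\qquad a_2\defs\frac\eps{4g_2},
\]
we get $-2(a_1g_1+a_2g_2)=-\eps+(\alpha+1)B\theta$. By (\ref{rules}), this means that $a_1\nabla w_1+a_2\nabla w_2=x\mu_t$. Since $w_1+w_2=\nabla\cdot(x\mu)$, taking the divergence proves the lemma.
\end{proof}

The reaction term is now determined by the first component, and a cut-off takes care of the boundary conditions.

\begin{proof}[Proof of Proposition \ref{prop:blowup}]
After a translation we may assume that $0\in\Omega$. Let $w_i$ and $a_i=a_i(\theta)$ be as in Lemma \ref{lem:profile}, and choose $\zeta\in C_0^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta\equiv1$ on a ball $\Omega_0$ around the origin. We define
\[
  v_i\defs\zeta w_i+1-\zeta\qquad\text{and}\qquad F_i\defs\partial_tv_i-\nabla\cdot(a_i\nabla v_i).
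\]
In $\Omega_0\times[0,1)$ we have $F_1+F_2=0$. There, (\ref{rules}) shows that $|F_1|\le K_1\sigma^{-\alpha-1}$, while $G(v)\ge K_1^{-1}\sigma^{-\alpha p}=K_1^{-1}\sigma^{-\alpha-1}$ for a suitable $K_1>0$. In $(\overline\Omega\setminus\Omega_0)\times[0,1)$, the function $\sigma$ is bounded above and away from zero. So the $F_i$ are bounded and the $v_i$ lie between two positive constants on this set. Consequently,
\[
  \beta_0\defs\frac{F_1}{G(v)}\qquad\text{and}\qquad c_0\defs\frac{F_1+F_2}{v_2}
\]
are smooth and bounded on $\overline\Omega\times[0,1)$. Let $K_2\defs\sup|c_0|$ and $u\defs e^{-K_2t}v$. As $G$ is homogeneous of degree $p$, the function $u$ solves (\ref{super}) with
\[
  \beta\defs e^{(p-1)K_2t}\beta_0,\qquad c_1\defs K_2,\qquad c_2\defs K_2-c_0\ge0.
\]
It is spatially constant near $\partial\Omega$, and $u_i(0,t)=e^{-K_2t}h_i(1)(1-t)^{-\alpha}$. All assertions thus hold for a sufficiently large $\Lambda$.
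\end{proof}

\end{document}
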